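# Cliques in intersection graphs of convex polygons: an exact bound and a square-root algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brimkov et al. proved that an intersection graph of $n$ convex polygons with sides in $k$ directions has at most $n^k$ maximal cliques. We determine the exact maximum for all $n$ and all $k\ge2$. For $n\ge3k$ it is $\prod_{i<k}\lfloor (n+i)/k\rfloor\le(n/k)^k$, and only the Turán graph attains it. The exponent $k$ is attained by homothets of every polygon with $k$ side directions, which settles two conjectures of Brimkov et al. Nevertheless, the cliques of a family of homothets can be covered by $n^{O(\sqrt k)}$ co-bipartite subgraphs, so a maximum clique can be found in time $n^{O(\sqrt k)}$. The same argument gives time $2^{O(\sqrt n\log n)}$ for disks. We also determine the order of the exponent for polytopes in every fixed dimension.

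## 1. Introduction

Let $\mu(G)$ be the number of inclusion-wise maximal cliques of a graph $G$, with $\mu=1$ for the graph with no vertices. Polygons and polytopes are convex, compact and full-dimensional. A *homothet* of $P$ is a set $x+\lambda P$ with $\lambda>0$.

The class $k_{\rm DIR}$-CONV consists of the intersection graphs of polygons whose sides are parallel to $k$ fixed lines. The class $P_{hom}$ consists of the intersection graphs of homothets of $P$.

### Previous results

The main theorem of Brimkov et al. [1] states that $\mu(G)\le n^k$ for every $n$-vertex $k_{\rm DIR}$-CONV graph. They deduce that a maximum clique can be found in time $n^{k+O(1)}$, in particular in $P_{hom}$ graphs when $P$ has $k$ side directions. Their lower bounds are:

- $(n/k)^k$ for $k_{\rm DIR}$-CONV, when $k$ divides $n$;
- $\Omega(n^k)$ for $P_{hom}$, when $P$ is a $2k$-gon with $k$ pairs of parallel sides;
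- $\Omega(n^{\lfloor r/2\rfloor})$ for regular $r$-gons, and $\Omega(n^3)$ for every polygon other than a parallelogram.

For polytopes in $\mathbb R^d$ with $k$ facet directions they prove $\mu(G)\le n^{dk^{d+1}}$.

For disks, a maximum clique can be found in time $2^{\tilde O(n^{2/3})}$ [2]. Bonnet, Grelier and Miltzow [3] extended this to homothets of a centrally symmetric convex set. Keil and Mondal [4] obtained time $n^{2r+O(1)}$ for disks with $r$ distinct radii. To my knowledge, these are the best previous bounds.

### New results

Let $T_k(n)$ be the complete $k$-partite graph on $n$ vertices whose parts differ in size by at most one. For $n\ge k$ put

$$\pi_k(n)=\mu(T_k(n))=\prod_{i=0}^{k-1}\Big\lfloor\frac{n+i}{k}\Big\rfloor\le\Big(\frac nk\Big)^k .$$

The *intersection* of graphs on a common vertex set has the edges common to all of them.

**Theorem 1 (exact bound).** *For $k\ge2$ and $n\ge1$, the maximum of $\mu(G)$ over $n$-vertex $k_{\rm DIR}$-CONV graphs is $\pi_j(n)$, where $j=\min(k,\lceil n/3\rceil)$. If $n\ge3k$, the only extremal graph is $T_k(n)$. The same holds for the larger class of intersections of $k$ chordal graphs, and for graphs of boxicity at most $k$.*

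This improves the main theorem of [1] by a factor of at least $k^k$ for $n\ge 3k$, and it cannot be improved further.

For a polytope $P$, let $\phi(P)$ be half the number of facets of $P-P$. For a polygon, $\phi(P)$ is the number of side directions.

**Theorem 2 (every shape).** *Let $P\subset\mathbb R^d$ be a polytope, let $\phi=\phi(P)$, and let $n\ge3\phi$. The maximum of $\mu(G)$ over $n$-vertex $P_{hom}$ graphs lies between $(n/2\phi)^\phi$ and $(n/\phi)^\phi$. The lower bound holds already for translates.*

An $r$-gon has at least $\lceil r/2\rceil$ side directions. Hence Conjecture 1 of [1], that every $r$-gon with $r\ge4$ admits $\Omega(n^{\lfloor r/2\rfloor(1-\epsilon)})$ maximal cliques, is true. Conjecture 2 of [1], that for every large $r$ some $r$-gon admits only $O(n^{r/2})$, fails for every odd $r$.

Theorem 2 shows that no algorithm that lists all maximal cliques can beat the exponent $k$, for any polygon with $k$ side directions. The exponent drops to $O(\sqrt k)$ if we list unions of two cliques instead.

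**Theorem 3 (square-root covering).** *Let $P$ be a planar convex body. Let $k$ be its number of side directions if $P$ is a polygon, and let $k=\infty$ otherwise. Let $G$ be an $n$-vertex $P_{hom}$ graph with clique number $\omega$.*

*(a) There is a family of at most $n\,(\omega+1)^{O(\sqrt{\min(k,\omega)})}$ vertex sets, each a union of two cliques, such that every clique of $G$ lies in one of them.*

*(b) Given homothets of a polygon, or disks, with rational data and rational weights, a maximum-weight clique can be found deterministically in polynomial space and time*

$$(\omega+1)^{O(\sqrt{\min(k,\omega)})}\,L^{O(1)},$$

*where $L$ is the input length. The polygon may be part of the input.*

*All implied constants are absolute.*

Up to polynomial factors, this improves $n^{k}$ to $n^{O(\sqrt k)}$ for polygons, and $2^{\tilde O(n^{2/3})}$ to $2^{O(\sqrt n\log n)}$ for disks. Unlike the algorithms of [1–3], ours needs the geometric representation.

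Homothety is essential in (a). A union of two cliques in $T_k(n)$ contains at most $2^k$ of its maximal cliques.

Finally, put

$$e(d,k)=k+(2^d-d-2)\binom{k}{d+1}.$$

**Theorem 4 (higher dimensions).** *Let $d\ge3$ and $k\ge d+1$. Put $e=e(d,k)$ and $r=\lfloor k/(d+1)\rfloor^{d+1}$. For $n\ge3e$, the maximum of $\mu(G)$ over intersection graphs of $n$ polytopes in $\mathbb R^d$ with at most $k$ facet directions in total lies between $(n/2r)^r$ and $(n/e)^e$.*

Thus the optimal exponent is $k$ in the plane, but $\Theta_d(k^{d+1})$ for every $d\ge3$.

## 2. Separating directions

A direction *separates* two sets if their orthogonal projections onto it are disjoint. Suppose that $m$ directions suffice to separate all disjoint pairs in a family of compact convex sets. Then its intersection graph is the intersection of $m$ interval graphs, and interval graphs are chordal.

**Lemma 5.** *For polytopes in $\mathbb R^d$ whose facet normals are parallel to $k$ fixed, pairwise nonparallel vectors $u_1,\dots,u_k$, at most $e(d,k)$ directions suffice to separate all disjoint pairs. For $d=2$, the directions $u_i$ suffice.*

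*Proof.* The $u_i$ span $\mathbb R^d$, because the polytopes are bounded. Let $X$ and $Y$ be disjoint, and list the facet inequalities $\langle a_j,x\rangle\le b_j$ of both. By Farkas' lemma there is $\alpha\ge0$ with $\sum\alpha_ja_j=0$ and $\sum\alpha_jb_j<0$. We may take $\alpha$ on an extreme ray of the cone $\{\alpha\ge0:\sum\alpha_ja_j=0\}$. The vectors in its support then form a circuit, that is, a minimal linearly dependent family.

Split the support into the indices $A$ coming from $X$ and the indices $B$ coming from $Y$. Both parts are nonempty, since $X$ and $Y$ are nonempty. The vector $w=\sum_A\alpha_ja_j$ satisfies

$$\max_{x\in X}\langle w,x\rangle\le\sum_A\alpha_jb_j<-\sum_B\alpha_jb_j\le\min_{y\in Y}\langle w,y\rangle .$$

If $|A|=1$ or $|B|=1$, then $w$ is parallel to some $u_i$. This always happens when $d=2$.

Otherwise the support is, up to signs, a circuit of $\{u_1,\dots,u_k\}$ of some size $c$ with $4\le c\le d+1$. The direction of $w$ is determined by this circuit and its unordered split into two parts of size at least two. There are $2^{c-1}-c-1\le2^d-d-2$ such splits. Every circuit extends to a spanning $(d+1)$-subset, and such a subset contains only one circuit. So there are at most $\binom k{d+1}$ circuits. ∎

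## 3. The exact bound

We use two classical results.

- **Moon and Moser [5].** Every $n$-vertex graph has at most $\pi_{\lceil n/3\rceil}(n)$ maximal cliques. For $n=3k$, equality holds only for $T_k(3k)$.
- **Dirac [6].** Every non-complete chordal graph has two nonadjacent simplicial vertices. A vertex is *simplicial* if its neighbourhood is a clique.

Splitting the maximal cliques according to whether they contain a vertex $v$ gives the standard inequality

$$\mu(G)\le\mu(G-v)+\mu(G[N(v)]).\tag{1}$$

**Lemma 6.**

*(i) If $G=H_1\cap\dots\cap H_k$, then $\mu(G)\le\prod_i\mu(H_i)$.*

*(ii) If $K$ is a clique in an $n$-vertex chordal graph $H$, then $\mu(H)\le n-|K|+1$.*

*Proof.* (i) Extend a maximal clique $C$ of $G$ to a maximal clique $C_i$ of each $H_i$. The set $\bigcap_i C_i$ is a clique of $G$ containing $C$, so it equals $C$.

(ii) If $K=V(H)$, then $\mu(H)=1$. Otherwise some simplicial vertex lies outside $K$: this is clear if $H$ is complete, and follows from Dirac's theorem if it is not. By (1), deleting that vertex lowers $\mu$ by at most one. Now use induction. ∎

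*Proof of Theorem 1.* For the lower bound we use the construction of [1]. Take disjoint parallel strips in each of $j$ of the directions, and intersect them all with a large parallelogram whose sides have allowed directions. This represents $T_j(n)$.

By Lemma 5, every $k_{\rm DIR}$-CONV graph is an intersection of $k$ interval graphs, that is, it has boxicity at most $k$. So it remains to bound $\mu(G)$ when $G=H_1\cap\dots\cap H_k$ with all $H_i$ chordal. For $n\le3k$ the Moon–Moser theorem gives the bound.

We prove the following by induction on $n$, for all $k\ge1$ simultaneously:

> If $n\ge3k$, then $\mu(G)\le\pi_k(n)$, with equality only for $G=T_k(n)$.

The case $k=1$ follows from Lemma 6(ii), and the case $n=3k$ is the Moon–Moser theorem. Let $k\ge2$ and $n>3k$, and put $q=\lceil n/k\rceil$. Deleting a largest part of $T_k(n)$, or one vertex of that part, shows that

$$\pi_k(n)=q\,\pi_{k-1}(n-q),\qquad \pi_k(n-1)=(q-1)\,\pi_{k-1}(n-q),\qquad n-q\ge3(k-1).\tag{2}$$

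If $\mu(H_i)\le q-1$ for every $i$, then Lemma 6(i) gives $\mu(G)\le(q-1)^k<\pi_k(n)$.

Otherwise we may assume $\mu(H_1)\ge q$. Let $v$ be simplicial in $H_1$, and put $N=N_G(v)$. Then $N\cup\{v\}$ is a clique of $H_1$, so $|N|\le n-q$ by Lemma 6(ii). Moreover,

$$G[N]=H_2[N]\cap\dots\cap H_k[N].$$

Add universal vertices to $G[N]$ to obtain a graph $G'$ with exactly $n-q$ vertices. This does not change $\mu$, and $G'$ is still an intersection of $k-1$ chordal graphs. By (1), induction and (2),

$$\mu(G)\le\mu(G-v)+\mu(G')\le\pi_k(n-1)+\pi_{k-1}(n-q)=\pi_k(n).$$

Suppose equality holds. Then $G-v=T_k(n-1)$ and $G'=T_{k-1}(n-q)$. The latter graph has no universal vertex, so $G'=G[N]$.

Since $G[N]$ has no clique of size $k$, the set $N$ misses an entire part of $G-v$. Every part has at least $q-1$ vertices, and $N$ misses exactly $q-1$ vertices of $G-v$. So the non-neighbours of $v$ form one part of size $q-1$, and $G=T_k(n)$. ∎

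## 4. Fixed shapes and higher dimensions

Both lower bounds use a graph from the constructions in [1]. Let $\Lambda_m$ consist of two cliques $\{x_1,\dots,x_m\}$ and $\{y_1,\dots,y_m\}$, with $x_a$ adjacent to $y_b$ exactly when $a<b$. Its maximal cliques are the sets

$$\{x_a:a\le j\}\cup\{y_b:b>j\},\qquad 0\le j\le m.$$

The *join* of $r$ copies, in which all edges between different copies are present, therefore has $(m+1)^r$ maximal cliques. Taking $m=\lfloor n/2r\rfloor$ and adding isolated vertices gives an $n$-vertex graph with more than $(n/2r)^r$ maximal cliques. It thus suffices to represent these joins.

*Proof of Theorem 2.* The homothets $x+\lambda P$ and $x'+\lambda'P$ meet exactly when $x'-x\in\lambda P-\lambda'P$. The normal fan of this Minkowski sum is the common refinement of the normal fans of $P$ and $-P$. Its facet normals are therefore those of $P-P$. A violated facet inequality gives a separating direction, so $\phi$ directions suffice. Section 3 now gives the upper bound.

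For the lower bound we use the classical reduction of translates to a norm (see also [3]). Let $\|\cdot\|$ be the norm with unit ball $P-P$. Then $x+P$ meets $y+P$ exactly when $\|x-y\|\le1$.

Let $\pm F_1,\dots,\pm F_\phi$ be the facets of $P-P$, and choose $z_i$ in the relative interior of $F_i$. For $i\ne j$ and any choice of signs, no facet contains both $\pm z_i$ and $\pm z_j$. Hence $\|(\pm z_i\pm z_j)/2\|<1$. For $1\le a,b\le m$, take the translation vectors

$$x_{i,a}=(\tfrac12+a\varepsilon)z_i,\qquad y_{i,b}=\big(-\tfrac12+(b-\tfrac12)\varepsilon\big)z_i .$$

For small $\varepsilon>0$, all distances between them are less than $1$, except possibly

$$\|x_{i,a}-y_{i,b}\|=1+(a-b+\tfrac12)\varepsilon .$$

This is at most $1$ exactly when $a<b$. We have represented the join of $\phi$ copies of $\Lambda_m$. ∎

*Proof of Theorem 4.* The upper bound follows from Lemma 5 and Theorem 1.

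For the lower bound, identify $\mathbb R^d$ with the space of affine functions $f$ on $\mathbb R^{d-1}$. Each point $y\in\mathbb R^{d-1}$ gives a linear functional $f\mapsto f(y)$, and hence a facet direction. Put

$$Q(y)=y_1^2-y_2^2-\dots-y_{d-1}^2 .$$

Take a segment on the first coordinate axis and a $(d-2)$-simplex in the hyperplane $y_1=0$, each with the origin in its relative interior. Replace each of their $d+1$ vertices by a small cluster of $\lfloor k/(d+1)\rfloor$ points. Choosing one point from each cluster gives a segment $A$ and a simplex $B$. There are $r$ such pairs $(A,B)$. If the clusters are small enough, then for every pair:

- the affine hulls of $A$ and $B$ meet in a single point $c_{AB}$, which lies in the relative interiors of both $A$ and $B$;
- $Q$ is strictly convex on $A$ and strictly concave on $B$.

We can also make all the points $c_{AB}$ distinct. If $(A,B)\ne(A',B')$, some vertex is used only by the first pair. Move it slightly out of the affine hull of its segment or simplex, which is a proper subspace because $d\ge3$. This moves $c_{AB}$ and fixes $c_{A'B'}$. Sufficiently small moves create no new coincidences, so finitely many moves suffice.

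Let $\tau_{AB}$ be the affine function tangent to $Q$ at $c_{AB}$. For $1\le a,b\le m$, define

$$X_{AB,a}=\{f: f\ge\tau_{AB}+a\varepsilon\text{ on }A\},\qquad Y_{AB,b}=\{f: f\le\tau_{AB}+(b-\tfrac12)\varepsilon\text{ on }B\}.$$

It is enough to impose these inequalities at the vertices of $A$ and $B$, so at most $k$ facet directions occur. Any two $X$-sets share a constant function, and so do any two $Y$-sets.

Put $c=c_{AB'}$. We claim that $X_{AB,a}$ meets $Y_{A'B',b}$ exactly when

$$\tau_{AB}(c)+a\varepsilon\le\tau_{A'B'}(c)+(b-\tfrac12)\varepsilon.\tag{3}$$

Necessity is clear. For sufficiency, lower the function on the right by a constant until the two functions agree at $c$. Their restrictions to $A$ and $B'$ respectively then have a common affine extension, which lies in both sets.

Convexity on $A$ and concavity on $B'$ give

$$\tau_{AB}(c)\le Q(c)\le\tau_{A'B'}(c).$$

The first inequality is strict unless $B=B'$, and the second is strict unless $A=A'$. So for small $\varepsilon>0$, condition (3) holds whenever $(A,B)\ne(A',B')$. For equal pairs it holds exactly when $a<b$. The intersection graph is therefore the join of $r$ copies of $\Lambda_m$.

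Finally, impose $|f(y)|\le R$ at $d$ affinely independent cluster points. For large $R$ this turns all the sets into polytopes without changing the graph. ∎

## 5. Covering cliques by co-bipartite subgraphs

Reducing the clique problem to co-bipartite subgraphs goes back to Clark, Colbourn and Johnson [7]. We define objects called frames and show that each frame determines a union of two cliques. We then show that every clique is captured by a short frame.

### 5.1 Set-up

Assume that $n\ge2$ and that the origin is interior to $P$. Let $h(u)=\max_{x\in P}\langle x,u\rangle$. For $z=(x,\lambda)\in\mathbb R^2\times\mathbb R$, put

$$h_z(u)=\langle x,u\rangle+\lambda h(u),\qquad \ell_z(y)=\langle x,y\rangle+\lambda .$$

If $\lambda>0$, then $h_z$ is the support function of $x+\lambda P$. We regard the vertices of $G$ as such points $z$. Auxiliary points may have $\lambda\le0$.

The map $y(u)=u/h(u)$ is a homeomorphism from the unit circle $S^1$ onto the boundary of the convex body $P^\circ=\{y:h(y)\le1\}$, and

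$$h_z(u)=h(u)\,\ell_z(y(u)).$$

An open half-plane meets the boundary of a planar convex body in a connected, possibly empty, set. Hence, for all $z,z'\in\mathbb R^3$,

$$\{u\in S^1:h_z(u)<h_{z'}(u)\}\text{ is connected.}\tag{4}$$

Choose a finite set $U=-U\subset S^1$ with $|U|\ge4$ such that

$$\text{the homothets }p,q\in V(G)\text{ are disjoint}\iff h_p(u)+h_q(-u)<0\text{ for some }u\in U.\tag{5}$$

One antipodal pair for each disjoint pair suffices. For a polygon we can use side normals and their negatives, by Lemma 5. So we may assume $|U|\le\min(2k,n^2)$.

Let $Z$ be the set of points $z\in\mathbb R^3$ that are the unique solution of a linear system

$$h_z(u_i)=h_{p_i}(u_i)\quad(i=1,2,3),\qquad u_i\in U,\ p_i\in V(G).$$

Then $|Z|\le(n|U|)^3$.

A *frame* $\mathcal F$ of length $s$ consists of directions $v_0,\dots,v_s\in U$ with $v_{j-1}\ne v_j$ and $v_s=-v_0$, signs $\sigma_1,\dots,\sigma_s\in\{\pm1\}$, and points $z_1,\dots,z_s\in Z$. Let $W(\mathcal F)$ be the set of vertices $p$ such that, for every $j$:

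- **(F1)** $h_p(u)+h_{z_j}(-u)\ge0$ for all $u\in U$;
- **(F2)** $h_p\ge h_{z_j}$ at the two directions $\sigma_jv_{j-1}$ and $\sigma_jv_j$.

### 5.2 A frame determines two cliques

The following parity argument is inspired by the theorem in [2] that the complement of a disk graph has no two disjoint odd cycles without edges between them.

**Lemma 7.** *For every frame $\mathcal F$, the set $W(\mathcal F)$ is a union of two cliques.*

*Proof.* Let $A_j$ be the half-open counterclockwise arc $[\sigma_jv_{j-1},\sigma_jv_j)$, and put

$$\chi(u)=|\{j:u\in A_j\}|\bmod 2 .$$

The arcs $[v_{j-1},v_j)$ concatenate to a half-open counterclockwise path from $v_0$ to $-v_0$. Its total angle is an odd multiple of $\pi$, so it visits each pair $\{u,-u\}$ an odd number of times. Negating an arc does not change how many points of this pair it contains. Hence

$$\chi(u)\ne\chi(-u)\quad\text{for all }u\in S^1.\tag{6}$$

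For $p\in W(\mathcal F)$, let

$$B_p=\{u\in S^1:h_p(u)<h_{z_j}(u)\text{ for all }j\}.$$

For each $j$, the set $\{h_p<h_{z_j}\}$ is connected by (4), and it avoids both endpoints of $A_j$ by (F2). It is therefore contained in $A_j$ or disjoint from $A_j$. Thus $\chi$ is constant on $B_p$. Colour $p$ with this constant, or arbitrarily if $B_p$ is empty.

Suppose $p,q\in W(\mathcal F)$ are disjoint, and take $u$ as in (5). By (F1) for $q$,

$$h_p(u)<-h_q(-u)\le h_{z_j}(u)\quad\text{for all }j.$$

So $u\in B_p$, and symmetrically $-u\in B_q$. By (6), $p$ and $q$ have different colours. Each colour class is therefore a clique. ∎

### 5.3 Short antipodal paths

The next lemma is a form of the known principle that triangulated surfaces have short noncontractible cycles [8], here for the projective plane. We give a proof using Besicovitch's distance-map method.

**Lemma 8.** *Let $m\ge2$. Let $T$ be a triangulated disc whose vertices all lie on the boundary and are labelled by $\mathbb Z_{2m}$ in cyclic order. Let $T+m$ be its copy with all labels shifted by $m$. Then the graph $T\cup(T+m)$ has a path of length less than $\sqrt{2m}$ from some vertex $i$ to $i+m$.*

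*Proof.* Glue the two discs along their boundaries, matching labels. This gives a sphere made of $4m-4$ triangles. Its graph is $T\cup(T+m)$, possibly with parallel edges, and $i\mapsto i+m$ is an automorphism of this graph.

Let $\delta$ denote graph distance, and put $s=\min_i\delta(i,i+m)$. We may assume $s\ge2$. Take a path $v_0,\dots,v_s=v_0+m$, and extend it to a closed walk of length $2s$ by setting $v_{j+s}=v_j+m$. Every subwalk of length $s$ joins some $i$ to $i+m$, so it is a shortest path. Hence $\delta(v_i,v_j)$ equals the cyclic distance between $i$ and $j$ in $\mathbb Z_{2s}$. In particular, the walk is a simple cycle, and it splits the sphere into two discs.

Put $b=\lfloor s/2\rfloor$. Define $F(v)=(\delta(v,v_0),\delta(v,v_b))$ on vertices, and extend $F$ affinely over each triangle. The image of the cycle goes once around the rectangle with corners

$$(0,b),\quad(b,0),\quad(s,s-b),\quad(s-b,s).$$

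This rectangle has area $2b(s-b)\ge(s^2-1)/2$. The winding number about each of its interior points is nonzero, so the image of each of the two discs covers it.

The image of any one triangle is a possibly degenerate triangle inside a unit square, so it has area at most $1/2$. Summing over all triangles gives $s^2-1\le(4m-4)/2$. Hence $s^2<2m$. ∎

### 5.4 Every clique has a short frame

**Lemma 9.** *Every nonempty clique $C$ is contained in $W(\mathcal F)$ for some frame $\mathcal F$ of length less than $\sqrt{\min(2k,8|C|)}$.*

*Proof.* Put $g=\min_{p\in C}h_p$. Every $p\in C$ satisfies $h_p\ge g$. By (5), it also satisfies $h_p(u)+g(-u)\ge0$ for all $u\in U$. It therefore suffices to find a short frame such that, for every $j$,

$$h_{z_j}\ge g\text{ on }U,\quad\text{with equality at }\sigma_jv_{j-1}\text{ and }\sigma_jv_j.\tag{7}$$

*Step 1: selecting few directions.* Order $C$ arbitrarily. The *owner* of $u\in U$ is the first $p\in C$ with $h_p(u)=g(u)$. If $p$ precedes $q$, then the connected set $\{h_q<h_p\}$ contains every direction owned by $q$ and none owned by $p$. So the sequence of owners, listed counterclockwise from any starting point, has no subsequence $p,q,p,q$ with $p\ne q$. By the Davenport–Schinzel bound of order two [9], such a sequence has at most $2|C|-1$ maximal constant runs.

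Let $J\subseteq U$ consist of the first and last direction of every run, together with their negatives. If necessary, add an antipodal pair so that $|J|\ge4$. Then

$$|J|\le\min(2k,8|C|).$$

Every $u\in U\setminus J$ has the same owner as the two cyclically consecutive members of $J$ between which it lies.

*Step 2: triangulating.* The convex hull $D$ of $y(J)$ has the origin in its interior and is contained in $P^\circ$. So all points of $y(J)$ lie on the boundary of $D$, in the cyclic order of $J$.

Lift these points to the graph of the concave function $\min_{p\in C}\ell_p$. By concavity, all lifted points lie on their upper convex hull. Its facets project to a subdivision of $D$ into convex polygons. Triangulate each of these polygons into nondegenerate triangles, using all points of $y(J)$ on its boundary. This gives a triangulation $T$ of $D$, whose vertex set we identify with $J$.

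For a triangle of $T$, the plane of its facet is the graph of some $\ell_z$. We have $h_z\ge g$ on $J$, with equality at the three corners. These three equalities determine $z$, so $z\in Z$.

*Step 3: the inequality $h_z\ge g$ holds on all of $U$.* Let $u\in U\setminus J$ lie between consecutive members $a,b$ of $J$, and let $p$ be the common owner of $a,u,b$. Choose a corner $c$ of the triangle such that $y(c)$ is not on the line through $y(a)$ and $y(b)$.

The affine function $f=\ell_z-\ell_p$ is nonnegative at $y(a)$ and $y(b)$. It is nonpositive at $y(c)$, because $h_z(c)=g(c)\le h_p(c)$.

The directions $a,u,b,c$ occur in this cyclic order. So the chords $y(a)y(b)$ and $y(u)y(c)$ of $P^\circ$ meet, at a point other than $y(c)$. Write this point as $\theta y(u)+(1-\theta)y(c)$ with $0<\theta\le1$. Since $f$ is nonnegative there and $f(y(c))\le0$, we get $f(y(u))\ge0$. That is, $h_z(u)\ge h_p(u)=g(u)$.

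*Step 4: choosing the frame.* Write $|J|=2m$. Negation acts on the cyclically ordered set $J$ as the shift by $m$. Lemma 8 gives directions $v_0,\dots,v_s=-v_0$ in $J$ with $s<\sqrt{|J|}$, and signs $\sigma_j$ such that $\sigma_jv_{j-1}$ and $\sigma_jv_j$ are adjacent in $T$. Let $z_j$ be the point associated with a triangle containing that edge. By Steps 2 and 3, condition (7) holds. ∎

### 5.5 Proof of Theorem 3

There are at most $(2|U||Z|)^s\le(2n^{11})^s$ frames of length $s$. By Lemmas 7 and 9, the frames of length less than $\sqrt{\min(2k,8n)}$ give a covering family of size

$$n^{O(\sqrt{\min(k,n)})}.\tag{8}$$

To replace $n$ by $\omega$, we use a standard packing argument. Let $R$ be a smallest homothet in any subfamily. By John's ellipse theorem, after an affine map, $R$ contains the unit disk about the origin and lies in the concentric disk of radius $2$. Shrink any neighbour of $R$ in the subfamily towards a common point until it has the size of $R$. This shows that the neighbour contains a translate $t+R$ with $|t|\le4$. It therefore contains a unit disk lying inside the disk of radius $5$ about the origin. No point lies in more than $\omega$ homothets, so comparing areas shows that $R$ has at most $25\omega$ neighbours in the subfamily.

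Repeatedly deleting a vertex of minimum degree thus orders $V(G)$ so that each vertex has at most $25\omega$ later neighbours. Every nonempty clique lies in the set formed by its first vertex and that vertex's later neighbours. Applying (8) to each of these $n$ sets proves (a); sets of size one are trivial.

For (b), enumerate the frames for each of these sets, one at a time, and compute $W(\mathcal F)$. The complement of $G[W(\mathcal F)]$ is bipartite, so one minimum-cut computation finds a maximum-weight clique in $W(\mathcal F)$. Return the best clique found.

Each frame takes polynomial time. Indeed, the equations defining $Z$ and the conditions (F1) and (F2) are positively homogeneous in each direction, so directions can be stored as unnormalised rational vectors. For polygons we use side normals, and all arithmetic is rational. For disks we use differences of centres. Each test then asks for the sign of a fixed-size expression involving at most four square roots of rationals, which can be decided exactly in polynomial time. ∎

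## 6. What remains open

Theorem 2 determines the exponent for every fixed shape, but leaves a factor $2^{\phi}$ in the leading constant. Theorem 3 does not decide whether the clique problem for $P_{hom}$ graphs is fixed-parameter tractable in $k$ (Problem 1 of [1]), nor whether it is solvable in polynomial time for disks.
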